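# Mordell–Weil rank bounds from one rational curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassi, Miranda, Paranjape, Srinivas and Weigand bounded the Mordell–Weil rank by 28 for elliptic Calabi–Yau threefolds, by 810 for elliptic threefolds of Kodaira dimension zero, and by 38 for a class of elliptic fourfolds. We give a short proof of all three theorems, with their refinements, by pulling a Weierstrass equation back to one rational curve through one very general point. The proof lowers 810 to 28 and removes a genericity hypothesis. A final section, not needed for these theorems, proves the authors' conjectured bound $10\dim X-2$ in every dimension.

## 1. Results

Let $\pi:X\to B$ be a surjective morphism of normal complex projective varieties whose generic fibre is an elliptic curve $E$ over $K=\mathbb C(B)$. Its Mordell–Weil group is $E(K)$. We assume:

> **(H)** $X$ has canonical singularities, $mK_X\sim0$ for some $m\ge1$, and no positive multiple of $K_B$ is linearly trivial.

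We always take $m$ minimal.

This includes the setting of [G, §§6–8] for Kodaira dimension zero. There $X$ is a minimal model, so it is terminal with $K_X\equiv0$. Such a $K_X$ is torsion [Ka, Theorem 8.2]. The base is $\mathbb Q$-factorial and klt, and $-K_B\equiv\Lambda$ for a nonzero effective discriminant $\mathbb Q$-divisor $\Lambda$.

### Previous results

Following predictions from physics [LW, MRW], the paper [G] proves three main bounds.

* **[G, Theorem 6.1].** For a Calabi–Yau threefold the rank is at most 28, and at most 18 if $B\ne\mathbb P^2$.
* **[G, Theorem 6.13].** For a threefold of Kodaira dimension zero the rank is at most 810. It is at most 18 if $\rho(B)>1$, and at most 28 if $B$ is smooth. For singular $B$ with $\rho(B)=1$, bounds are tabulated by singularity type: 20 for $A_1+2A_3$, 22 for $A_1+A_2+A_5$, and between 30 and 810 in the other nine cases.
* **[G, Theorem 7.3].** For a fourfold, let $B\dashrightarrow B'\to U$ be a Mori fibre space produced by the minimal model program, with general fibre $F$. If $\dim U=1$, assume $B'$ is terminal. If $\dim U=0$, assume $B'$ is smooth, and general in moduli if its Fano index is one. Then the rank is at most 38. For $\dim U>0$ it is at most 28, and at most 18 if $F\neq\mathbb P^2$.

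To my knowledge these are the best general bounds, and the proofs in [G] are the simplest known. The Calabi–Yau threefold case is also recounted in [S]. Burek [Bu] has constructed a Calabi–Yau threefold of rank 12.

### What is proved here

A *birational contraction* is a birational map of normal projective varieties whose inverse contracts no divisor. The maps produced by the minimal model program are birational contractions.

**Theorem A.** *Assume* (H).

1. *If $\dim B=2$, then $\operatorname{rk}E(K)\le28$. Moreover $\operatorname{rk}E(K)\le18$ unless $B\cong\mathbb P^2/G$, where $G$ is cyclic of order $m$ and acts freely outside a finite set.*
2. *Let $B\dashrightarrow B'$ be a birational contraction, and let $B'\to U$ be a surjective morphism whose general fibre $F$ is a smooth Fano variety of dimension $n\ge1$. Then $\operatorname{rk}E(K)\le10(n+1)-2$. If $F$ is a surface other than $\mathbb P^2$, then $\operatorname{rk}E(K)\le18$.*

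Theorem A implies all three theorems above, including every tabulated bound (§3.3). Its complete proof occupies §§2–3.

**Theorem B.** *Assume* (H). *Let $B\dashrightarrow B'$ be a birational contraction and $B'\to U$ a Mori fibre space, with possibly singular general fibre $F$. Then*
$$\operatorname{rk}E(K)\le10(\dim F+1)-2\le10\dim X-2.$$

In the setting of [G], such a Mori fibre space always exists by [BCHM, Corollary 1.3.3], since $B$ is $\mathbb Q$-factorial klt and $K_B$ is not pseudoeffective. So Theorem B proves [G, Conjecture 8.4].

### Why the proof is simpler

The idea of restricting to a curve in the base comes from [LW, MRW, G]. In [G] the curve must be smooth and lie in the smooth locus of the base, with further conditions on its family or its preimage. Finding such curves takes:

* structure theorems for bases of elliptic threefolds;
* the classification of log del Pezzo surfaces of rank one, with effective base point freeness;
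* the classification of Fano threefolds, with a study of curves on each family.

Height pairings over higher-dimensional bases are also used for the second and third theorems.

Here *any* rational curve through a very general point will do, however singular it is and however it meets the discriminant. One cyclic cover deals with singular base surfaces. None of the tools just listed is needed.

Besides basic properties of canonical singularities, the proof of Theorem A uses five textbook facts.

* **(F1)** Suppose a minimal Weierstrass equation over $\mathbb P^1$ has coefficients in $\mathcal O(4e)$ and $\mathcal O(6e)$, with $e\ge1$. Its relatively minimal elliptic surface has $h^{1,1}=10e$. By the Shioda–Tate formula, its Mordell–Weil rank is at most $10e-2$ [Mi, IV.1 and VII.2].
* **(F2)** Over a discrete valuation ring, the invariant differential of a minimal Weierstrass equation generates the relative canonical sheaf of the minimal regular model [L1, §9.4].
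* **(F3)** A complex projective variety of nonnegative Kodaira dimension is not uniruled. Its rational curves therefore lie in a countable union of proper closed subsets [Ko, IV.1].
* **(F4)** A smooth projective surface whose plurigenera all vanish is $\mathbb P^2$ or maps onto a curve with general fibre $\mathbb P^1$ [Be, Chapters III, V, VI].
* **(F5)** (Mori.) Every point of a smooth Fano $n$-fold lies on a rational curve of anticanonical degree at most $n+1$ [KM, Theorem 1.10].

## 2. Three lemmas

Write
$$E:\ y^2=x^3+ax+b,\qquad a,b\in K,\qquad \delta=4a^3+27b^2\ne0 .$$
Fix a smooth dense open set $B^\circ\subset B$ on which $a,b$ are regular and $\delta$ is invertible, and over which $X$ is this family of cubics. We shrink $B^\circ$ when convenient. If $\varphi$ maps a smooth curve $C$ to $B$ and its image meets $B^\circ$, the pulled-back equation defines an elliptic curve $E_\varphi$ over $\mathbb C(C)$.

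**Lemma 1.** *Let $\Gamma\subset E(K)$ be a finitely generated subgroup. For a very general point $p\in B^\circ$ and every $\varphi$ passing through $p$, restriction is an injective homomorphism $\Gamma\to E_\varphi(\mathbb C(C))$.*

*Proof.* Since $\Gamma$ is countable, the coordinates $x(P),y(P)$ of all nonzero $P\in\Gamma$ are regular at a very general $p$. Then $\Gamma$ consists of sections of an elliptic scheme over $\mathcal O_{B,p}$, so restriction is a homomorphism. A nonzero $P$ restricts to a point with finite coordinates, which is nonzero. ∎

This lemma does not use (H), and it contains the embedding theorem [G, Theorem 5.1].

Let $S$ be a normal projective variety with function field $K$. Call an integral Weil divisor $M$ on $S$ a *Weierstrass divisor* if
$$\operatorname{div}(a)+4M\ge0\quad\text{and}\quad\operatorname{div}(b)+6M\ge0,$$
where a condition on a zero coefficient is omitted. These inequalities imply $\operatorname{div}(\delta)+12M\ge0$. There is a smallest Weierstrass divisor, which we denote by $L_S$.

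**Lemma 2.** *Assume* (H). *Let $M$ be a Weierstrass divisor on $S$ and let $d$ be an integer. Consider the nonconstant maps $\varphi:\mathbb P^1\to S$ such that $M$ is Cartier along the image and $\deg\varphi^*M\le d$. If no countable union of proper closed subsets of $S$ contains all their images, then*
$$\operatorname{rk}E(K)\le10d-2 .$$

*Proof.* It suffices to bound the rank of a finitely generated subgroup $\Gamma$. We may assume $B^\circ$ is an open subset of $S\setminus\operatorname{Supp}M$. By (F3), the fibre $X_p$ over a very general point $p$ contains a point lying on no rational curve of $X$. Choose one of the maps $\varphi$ through a point $p$ that has this property and satisfies Lemma 1.

Let $e$ be the degree of the smallest Weierstrass divisor of $E_\varphi$. Since $\varphi^*M$ is a Weierstrass divisor for $E_\varphi$, we have $0\le e\le d$.

Suppose $e=0$. Then a rescaling of $x$ and $y$ makes both coefficients constant. So over $\varphi^{-1}(B^\circ)$ the pulled-back family is a product. Its constant sections give rational curves in $X$ through every point of $X_p$, a contradiction.

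Thus $e\ge1$. Lemma 1 and (F1) give $\operatorname{rk}\Gamma\le10e-2\le10d-2$. ∎

The third lemma is Kodaira's canonical bundle formula in codimension one. Fix a nonzero rational top form $\eta$ on $B$. On every model $S$ put $K_S=\operatorname{div}_S(\eta)$. Let $\Omega$ be an $m$-canonical form on $X$ with divisor zero. It has no zeros or poles on the generic fibre, so
$$\Omega=u\,\Big(\frac{dx}{y}\wedge\eta\Big)^{m}\qquad\text{for some }u\in K^* .$$

**Lemma 3.** *On $B$ we have $\operatorname{div}(u)+m(K_B+L_B)=0$.*

*Proof.* Take a prime divisor of $B$, with local ring $\mathcal O$ and uniformizer $t$. Let $k$ and $\ell$ be its coefficients in $K_B$ and $L_B$. The equation with coefficients $t^{4\ell}a$ and $t^{6\ell}b$ is minimal over $\mathcal O$, and its invariant differential is $t^{-\ell}dx/y$. By (F2), the form
$$\theta=t^{-k-\ell}\,\frac{dx}{y}\wedge\eta$$
generates the canonical sheaf of the minimal regular model.

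That model and $X\times_B\operatorname{Spec}\mathcal O$ are birational, proper over $\mathcal O$, and have canonical singularities. They therefore have the same regular $m$-canonical forms, so $\mathcal O\,\theta^m=\mathcal O\,\Omega$. Hence $u\,t^{m(k+\ell)}$ is a unit. ∎

## 3. Proof of Theorem A

### 3.1. Part (1)

**The case $m=1$.** Absorb $u$ into $\eta$, so that $L_B=-K_B$ by Lemma 3. Let $S\to B$ be the minimal resolution. Then $K_S$ has nonnegative degree on every exceptional curve.

We claim that $-K_S$ is a Weierstrass divisor. If $a\neq0$, write
$$N=\operatorname{div}_S(a)-4K_S=N^+-N^-,$$
with $N^\pm$ effective and without common components. Since $L_B=-K_B$, the divisor $N^-$ is exceptional. Therefore
$$0\ge-4K_S\cdot N^-=N\cdot N^-\ge-(N^-)^2 .$$
The intersection form on exceptional curves is negative definite, so $N^-=0$. The same argument applies to $b$, which proves the claim.

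It follows that $\operatorname{div}_S(\delta)-12K_S$ is effective. It is nonzero because $12K_B\not\sim0$. So all plurigenera of $S$ vanish, and (F4) leaves two cases.

* $S$ has a $\mathbb P^1$-fibration. Lemma 2, applied to its fibres with $M=-K_S$ and $d=2$, gives rank at most 18.
* $S=\mathbb P^2$, and hence $B=\mathbb P^2$. Lemma 2, applied to lines with $d=3$, gives rank at most 28.

**Arbitrary $m$.** We take the usual index-one cover. Adjoin $u^{1/m}$ to the function fields of $X$ and $B$, and let $\hat X$ and $\hat B$ be the normalizations. Both covers are cyclic of degree $m$, by the minimality of $m$.

The divisor of $u$ is divisible by $m$ on $X$ by the formula for $\Omega$, and on $B$ by Lemma 3. So both covers are étale in codimension one. Consequently $\hat X$ has canonical singularities [KM, Proposition 5.20], and $K_{\hat B}$, the pullback of $K_B$, is not torsion. The form $u^{1/m}\,dx/y\wedge\eta$ has divisor zero on $\hat X$.

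Thus $\hat X\to\hat B$ satisfies (H) with $m=1$, and its Mordell–Weil group $E(K(u^{1/m}))$ contains $E(K)$. By the first case the rank is at most 28, and at most 18 unless $\hat B=\mathbb P^2$. Finally $B=\hat B/G$, where the Galois group $G$ acts freely in codimension one. ∎

### 3.2. Part (2)

Every prime divisor of $B'$ is also a prime divisor of $B$. So Lemma 3 gives $m(K_{B'}+L_{B'})\sim0$. The general fibre $F$ is smooth, so it lies in the smooth locus of $B'$, and $K_{B'}|_F=K_F$. Hence $L_{B'}$ and $-K_F$ have the same degree on curves in $F$.

By (F5), Lemma 2 applies to $M=L_{B'}$ with $d=n+1$. If $F$ is a surface other than $\mathbb P^2$, then by (F4) it applies with $d=2$. ∎

### 3.3. The three theorems of [G]

**Theorem 6.1** follows from part (1) with $m=1$.

**Theorem 6.13.** The rank is always at most 28. Suppose it exceeds 18. Then $B=\mathbb P^2/G$, so $\rho(B)=1$.

If $G\ne1$, diagonalize it. A nontrivial element fixes no line pointwise, so it fixes exactly the three coordinate points. Thus $B$ has three singular points, all with local fundamental group $G$. For the types $A_1+2A_3$ and $A_1+A_2+A_5$, the local groups have orders $(2,4,4)$ and $(2,3,6)$. So for these two types the rank is at most 18. All the other tabulated bounds exceed 28.

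**Theorem 7.3.** The general fibre $F$ is smooth in each case. If $\dim U=2$, it is a normal curve. If $\dim U=1$, it misses the singularities of the terminal threefold $B'$, which are isolated. If $\dim U=0$, it is smooth by assumption. Part (2) gives the bounds 18, 28 and 38, with no genericity hypothesis.

This completes the proof of the main theorems of [G].

## 4. The conjecture in all dimensions

Lemma 2 remains true for a $\mathbb Q$-Cartier Weierstrass divisor $M$ if the degree condition is replaced by $\deg\lceil\varphi^*M\rceil\le d$, for maps with image not in $\operatorname{Supp}M$. Indeed the round-up $\lceil\varphi^*M\rceil$ is a Weierstrass divisor for $E_\varphi$, and the proof is unchanged. So we need a version of (F5) for singular varieties that survives rounding up.

Let $F$ be a normal complex projective $n$-fold with smooth locus $F^\circ$. Let $L$ be an ample $\mathbb Q$-Cartier integral Weil divisor on $F$. Call a nonconstant map $\varphi:\mathbb P^1\to F$ *short* if its image is not in $\operatorname{Supp}L$ and
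$$\deg\lceil\varphi^*L\rceil\le n+1 .$$

**Proposition 4.** *Let $C\subset F^\circ$ be a smooth irreducible projective curve, not contained in $\operatorname{Supp}L$, with $L\cdot C=-K_F\cdot C$. Then all but finitely many points of $C$ lie on short curves.*

Without the rounding, this is a case of the optimal bend-and-break theorem of Jovinelly, Lehmann and Riedl [JLR]. Steps 1–4 follow their strategy, which builds on work of Mori and Miyaoka. Step 3 proves a form of their "bend-and-shatter" lemma using symmetric products. The new point is Step 5. It is related to the use of twisted curves in bend-and-break by Chen and Tseng [CT].

*Proof.* Fix $r\geq1$ such that $rL$ is a very ample Cartier divisor.

**Step 1: reduction to positive characteristic.** Short maps have $rL$-degree at most $r(n+1)$, so they lie in a Hom scheme of finite type. Shortness depends only on the multiplicities of the divisor $\varphi^*(rL)$. It is therefore a constructible condition, also in families.

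Spread out $F$, $F^\circ$, $C$ and the Cartier divisors $rL$ and $L|_{F^\circ}$ over a finitely generated subring of $\mathbb C$. By Chevalley's theorem, the points lying on short curves form a constructible subset of the model of $C$. If this subset is infinite in the geometric fibre over every closed point, then it is dense, so it contains a dense open set.

We may therefore work over $\overline{\mathbb F}_p$. It suffices to find a short curve through a point of $C$ outside a given finite set.

**Step 2: bending.** Let $g$ be the genus of $C$, and let $h:C'\to C$ be an iterate of Frobenius, so that $C'$ also has genus $g$. Put
$$\lambda=\deg h^*L,\qquad k=\Big\lfloor\frac{\lambda-ng}{n+1}\Big\rfloor .$$
For a high enough iterate we have $k\ge1$ and
$$\lambda/k<n+1+1/r. \tag{1}$$

Choose distinct points $c_1,\dots,c_k\in C'$ whose images $p_i$ avoid $\operatorname{Supp}L$ and the given finite set. By the standard deformation estimate [Ko, II.1.7], the space of maps $\psi:C'\to F^\circ$ with $\psi(c_i)=p_i$ for all $i$ has an irreducible component $\mathcal H$ through $h$ with
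$$\dim\mathcal H\ge\lambda+n(1-g)-nk\ge k .$$

**Step 3: breaking at all $k$ points.** Embed $F$ by $rL$, using coordinates $x_0,\dots,x_N$ that are all nonzero at every $p_i$. Send $\psi\in\mathcal H$ to the divisor $\psi^*\{x_0\cdots x_N=0\}$, viewed as a point of a symmetric power of $C'$.

This map has finite fibres. Indeed, the divisor splits into the divisors $\psi^*\{x_j=0\}$ in only finitely many ways. These determine the functions $\psi^*(x_j/x_0)$ up to scalars, and the condition $\psi(c_1)=p_1$ fixes the scalars. So the closure of the image has dimension at least $k$.

The divisors containing a given point $c$ form an ample divisor on the symmetric power, since its pullback to the Cartesian power is $\sum_j\mathrm{pr}_j^*c$. Hence the closure of the image contains a divisor $\zeta$ passing through all of $c_1,\dots,c_k$.

Choose a smooth pointed curve $(T,0)$ and a map $T\setminus\{0\}\to\mathcal H$ whose associated divisors tend to $\zeta$. We obtain a rational map $\Phi:C'\times T\dashrightarrow F$. It is undefined at each $(c_i,0)$. Otherwise its value there would be $p_i$, so it would avoid the coordinate hyperplanes near $(c_i,0)$, contradicting $c_i\in\zeta$. This remains true after any finite base change of $T$.

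**Step 4: a tree of small degree.** After a finite base change, every projective model of a smooth curve is dominated by a regular semistable model [L2, Corollary 2.5]. Apply this to the graph of $\Phi$, and shrink $T$. We get a smooth surface $\Sigma$ and a projective birational morphism $\sigma:\Sigma\to C'\times T$ such that:

* $\sigma$ is an isomorphism over $T\setminus\{0\}$;
* $\Psi=\Phi\circ\sigma$ is a morphism;
* the fibre $\Sigma_0$ is reduced.

Since $\sigma$ is a sequence of point blow-ups, $\Sigma_0$ is a tree formed by the strict transform of $C'$ and smooth rational curves.

Put $D=\Psi^*L$. It has nonnegative degree on each component of $\Sigma_0$, and $D\cdot\Sigma_0=\lambda$. The $k$ reduced curves $\sigma^{-1}(c_i,0)$ are disjoint. So one of them, say $Y=\sigma^{-1}(c_i,0)$, has $D\cdot Y\le\lambda/k$. Since $D\cdot Y\in\frac1r\mathbb Z$, inequality (1) gives
$$D\cdot Y\le n+1. \tag{2}$$

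The image $\Psi(Y)$ is connected and contains $p_i$. It is not a point, because $\Phi$ is undefined at $(c_i,0)$. So some component $R\cong\mathbb P^1$ of $Y$ maps onto a curve through $p_i$. We show that $\varphi=\Psi|_R$ is short.

**Step 5: the branches pay for the rounding.** For each node $w$ of $\Sigma_0$ on $R$, let $G_w$ be the connected component of $\overline{\Sigma_0\setminus R}$ attached at $w$. The curve $R$ is not a component of $D$, since $p_i\notin\operatorname{Supp}L$. Away from $\Sigma_0$ the divisor $D$ is integral, since there $\Psi$ maps into $F^\circ$. Hence
$$D=D_0+\sum_wV_w,$$
where $D_0$ is integral with no component in $\Sigma_0$, and $V_w$ is a $\mathbb Q$-divisor supported on $G_w$.

So $\varphi^*L=D|_R$ is integral away from the nodes. Let $\mu_w$ be its coefficient at a node $w$. Modulo $\mathbb Z$ we have
$$\mu_w+D\cdot G_w\equiv V_w\cdot R+V_w\cdot G_w=V_w\cdot\Sigma_0=0,$$
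where the middle equality holds because $\Sigma_0$ is reduced. Since $D\cdot G_w\ge0$, it follows that
$$\lceil\mu_w\rceil\le\mu_w+D\cdot G_w .$$

Exactly one branch $G_{w_0}$ contains the strict transform of $C'$, and the others lie in $Y$. At $w_0$ we use instead $\lceil\mu_{w_0}\rceil<\mu_{w_0}+1$. Summing and applying (2),
$$\deg\lceil\varphi^*L\rceil<D\cdot R+\sum_{w\ne w_0}D\cdot G_w+1\le D\cdot Y+1\le n+2 .$$
The left side is an integer, so $\varphi$ is short. ∎

**Proof of Theorem B.** As in §3.2, we have $m(K_{B'}+L_{B'})\sim0$. Thus $L_{B'}$ is $\mathbb Q$-Cartier and ample over $U$. A general fibre $F$ is normal, and $B'$ is smooth along $F^\circ$. So $L=L_{B'}|_F$ is an ample $\mathbb Q$-Cartier integral Weil divisor with $L\sim_{\mathbb Q}-K_F$.

Given countably many proper closed subsets of $B'$, take a very general fibre $F$ and a very general complete intersection curve $C\subset F^\circ$. If $\dim F=1$, take $C=F$. Uncountably many points of $C$ avoid the given subsets, and by Proposition 4 one of them lies on a short curve. The rounded form of Lemma 2 now applies with $d=\dim F+1$. ∎

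## References

* [Be] A. Beauville, *Complex Algebraic Surfaces*, 2nd ed., Cambridge University Press, 1996.
* [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.
* [Bu] D. Burek, *An elliptic Calabi–Yau threefold of Mordell–Weil rank twelve*, arXiv:2610.01276.
* [CT] J.-C. Chen, H.-H. Tseng, *Cone theorem via Deligne–Mumford stacks*, arXiv:math/0505043.
* [G] A. Grassi, R. Miranda, K. Paranjape, V. Srinivas, T. Weigand, *Bounds on the Mordell–Weil rank of elliptic fibrations*, arXiv:2603.24666.
* [JLR] E. Jovinelly, B. Lehmann, E. Riedl, *Optimal bounds in Bend-and-Break*, arXiv:2509.08065.
* [Ka] Y. Kawamata, *Minimal models and the Kodaira dimension of algebraic fiber spaces*, J. reine angew. Math. 363 (1985), 1–46.
* [Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.
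* [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
* [L1] Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.
* [L2] Q. Liu, *Stable reduction of finite covers of curves*, Compos. Math. 142 (2006), 101–118; arXiv:math/0412075.
* [LW] S.-J. Lee, T. Weigand, *Swampland bounds on the abelian gauge sector*, arXiv:1905.13213.
* [Mi] R. Miranda, *The Basic Theory of Elliptic Surfaces*, ETS Editrice, Pisa, 1989.
* [MRW] L. Martucci, N. Risso, T. Weigand, *Quantum gravity bounds on N=1 effective theories in four dimensions*, arXiv:2210.10797.
* [S] *Explicit bounds in elliptic Calabi–Yau threefolds: dialogues between physics and geometry*, arXiv:2611.37923.
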